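\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\kk{{\bar k}}
\def\WW{{\mathcal W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\renewcommand\phi{\varphi}

\begin{document}
\title[The $p$-torsion of abelian varieties]
{The $p$-torsion of abelian varieties\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a finite field $k$ of characteristic $p$. We determine which Ekedahl--Oort types occur in the $k$-isogeny class of $A$, with no restriction on $k$, the dimension or the endomorphism algebra. The answer is given in terms of $p$-adic factorizations of the Weil polynomial. We also find all $a$-numbers in the class, and classify the types of its principally polarized members when $1/2$ is not a slope.
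\end{abstract}

\maketitle

\section{Introduction}
Let $k=\FF_q$, where $q=p^r$, and let $A$ be a $g$-dimensional abelian variety over $k$ with Weil polynomial $f_A$. Since $f_A$ determines the isogeny class of $A$, one would like to read from $f_A$ the torsion of the varieties $B$ in this class. Rybakov~\cite{Ry10} did this for the groups $B(k)$ when $f_A$ is squarefree; surfaces and threefolds with multiple roots are treated in \cite{Ry12} and \cite{Ko}. In \cite{Ry14} he classified the group schemes $B[\ell]$ for primes $\ell\ne p$ and squarefree $f_A$. These papers work with Tate modules, which at $p$ see only the \'etale part of the torsion.

In this paper we treat $B[p]$. Its isomorphism class over $\kk$ is the {\it Ekedahl--Oort type}, or simply the {\it type}, of $B$. Over $\kk$ the set of types in an isogeny class depends only on the Newton polygon, and combinatorial criteria were given by Viehmann~\cite{Vi}, He~\cite{He14} and Ziegler~\cite{Zi}. Over $k$, Bergstr\"om, Karemaker and Marseglia~\cite{BKM}, extending work of Waterhouse~\cite{Wa}, gave an algorithm which enumerates the Dieudonn\'e modules in a given squarefree isogeny class. We give a criterion in terms of $f_A$ which holds for every isogeny class. It compares one finite set attached to $f_A$ with another attached to the type.

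\begin{deff}
Normalize the valuation on $\bar\QQ_p$ by $\ord p=1$. The {\it slope} of $\pi\in\bar\QQ_p^\times$ is $\ord(\pi)/r$. Write it as $b/h$ in lowest terms, with $h>0$, and put $e=\gcd(h,r)$. Let $z(\pi)\in\bar\FF_p^\times$ be the residue of the unit $\pi^{h/e}p^{-br/e}$. Two numbers $\pi,\pi'$ are in the same {\it residual class} if they have the same slope and $z(\pi)$, $z(\pi')$ are conjugate over $\FF_p$. For the class $\rho$ of $\pi$ we put
$$d_\rho=h\cdot[\FF_{p^e}(z(\pi)):\FF_{p^e}].$$
\end{deff}

As $\pi$ runs over the roots of $f_A$, the $z(\pi)$ are the roots of Ore's residual polynomials of the sides of the Newton polygon.

\begin{deff}
A monic polynomial over $\bar\QQ_p$ of degree $n>0$ is {\it regular of shape $(n,b)$} if all its roots have slope $b/n$, no root has multiplicity greater than $r$, and the number of roots in each residual class $\rho$, counted with multiplicity, is divisible by $d_\rho$. A multiset $\{(n_1,b_1),\dots,(n_l,b_l)\}$ is a {\it shape} of $f$ if $f=f_1\cdots f_l$ over $\bar\QQ_p$, where $f_i$ is regular of shape $(n_i,b_i)$.
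\end{deff}

An {\it affine permutation} of period $n\ge2$ is a bijection $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$. Its length $\ell(w)$ is the number of pairs $i<j$ with $0\le i<n$ and $w(i)>w(j)$. The simple transposition $\tau_i$ exchanges $j-1$ and $j$ for all $j\equiv i\pmod n$. If $i$ lies in a cycle $c$ of $w$ modulo $n$, of length $n_c$, then $w^{n_c}(i)=i+b_cn$ for an integer $b_c$. The multiset $\Lambda(w)$ of the pairs $(n_c,b_c)$ is the {\it cycle type} of $w$.

\begin{deff}\label{arrows}
Let $\tau$ be a simple transposition with $\ell(\tau w)<\ell(w)$. We draw an arrow $w\to\tau w\tau$. If $\ell(\tau w\tau)<\ell(w)$, we also draw an arrow $w\to\tau w$. A permutation is {\it terminal} if no chain of arrows leads from it to a shorter one. Let $\Sigma(w)$ be the set of cycle types of the terminal permutations reached from $w$ by chains of arrows, the empty chain included.
\end{deff}

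Arrows preserve $w(0)+\dots+w(n-1)$ and do not increase the length, so $\Sigma(w)$ is found by a finite computation.

Let $G$ be a truncated Barsotti--Tate group of level one ($\mathrm{BT}_1$) of order $p^n$ over $\kk$, with contravariant Dieudonn\'e module $N$. Consider the smallest family of subspaces of $N$ which contains $0$ and $N$ and is stable under $F$ and $V^{-1}$. It is a flag, called the {\it canonical filtration}. Denote its members by $N^i$, $i\in C$, where $i$ is the codimension, and define $i',i''\in C$ by $F(N^i)=N^{i'}$ and $V^{-1}(N^i)=N^{i''}$. Let $\WW(G)$ be the finite set of affine permutations of period $n$ such that
\begin{equation}\label{WG}
w([i,\infty))=[i',n)\cup[n+i'',\infty)\quad\text{for all }i\in C,
\end{equation}
where the intervals consist of integers. Put $\Sigma(G)=\bigcup_{w\in\WW(G)}\Sigma(w)$. This set depends only on the combinatorics of the canonical filtration. Our main result is the following.

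\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ over a finite field $k$, and let $G$ be a $\mathrm{BT}_1$ of order $p^{2g}$ over $\kk$. There is a variety $B$ in the $k$-isogeny class of $A$ with $B[p]_\kk\cong G$ if and only if $\Sigma(G)$ contains a shape of $f_A$.
\end{thm}

Let $f_0$ be the factor of $f_A$ over $\QQ_p$ whose roots have slopes strictly between $0$ and $1$. The same proof shows that in Theorem~\ref{main} we may replace $f_A$ by $f_0$ and $B[p]$ by its local-local part.

\begin{corollary}\label{split}
Suppose that every root $\pi$ of $f_0$ has multiplicity at most $r$ and satisfies $z(\pi)\in\FF_{p^e}$. Then every type which occurs in the $\kk$-isogeny class of $A$ occurs in its $k$-isogeny class.
\end{corollary}

For the $a$-number $a(B)=\dim\Hom(\alpha_p,B)$ there is a closed formula.

\begin{thm}\label{anumber}
Let $s_1,\dots,s_{n_0}$ be the slopes of the roots of $f_0$, listed with multiplicity, and let $m$ be the largest multiplicity of a root of $f_0$ $(m=0$ if $f_0=1)$. An integer $a$ is the $a$-number of a variety in the $k$-isogeny class of $A$ if and only if
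$$\lceil m/r\rceil\le a\le\sum_{i=1}^{n_0}\min(s_i,1-s_i).$$
\end{thm}

\begin{corollary}\label{constant}
All varieties in the $k$-isogeny class of $A$ have the same type if and only if one of the following holds:
\begin{enumerate}
\item $\deg f_0\le2$;
\item $q=p$, and $f_0$ has exactly two distinct roots;
\item $q=p^2$, and $f_0$ has exactly one distinct root.
\end{enumerate}
\end{corollary}

To illustrate Theorem~\ref{main}, consider threefolds of $p$-rank zero. There are six types, which we name by Kraft's circular words \cite[\S3]{PU}. The type $FV+FV+FV$ is the only one with $a=3$; by Theorem~\ref{anumber} it occurs exactly in the supersingular classes. For the other five the canonical filtration is complete, so $\WW(G)$ consists of one permutation $w$.
$$
\begin{array}{l|c|c|c|l}
G&a&(w(0),\dots,w(5))&\ell(w)&\text{elements of }\Sigma(G)\\ \hline
FFVV+FV&2&(3,4,6,5,7,8)&1&\{(4,2),(2,1)\}\\
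FFVVFV&2&(3,4,6,7,5,8)&2&\{(6,3)\}\\
FFVFVV&2&(3,6,4,5,7,8)&2&\{(6,3)\}\\
FFV+FVV&2&(3,6,4,7,5,8)&3&\{(3,1),(3,2)\}\\
FFFVVV&1&(3,6,7,4,5,8)&4&\{(6,3)\},\ \{(3,1),(3,2)\}
\end{array}
$$
Indeed, among permutations with the same sum of values, the one of length $0$ has cycle type $\{(2,1),(2,1),(2,1)\}$, and those of length $1$ have cycle type $\{(4,2),(2,1)\}$. Hence the first four permutations are terminal. For the last one, conjugation by $\tau_0$ gives $(2,5,7,4,6,9)$, and then $\tau_3$ gives arrows to the terminal permutations $(3,5,4,7,6,8)$ and $(3,5,7,4,6,8)$.

Now take $q=p^2$ and $f(t)=t^6+pt^5+\dots+p^6$, where $p\equiv3,5$ or $6\pmod 7$. By Honda--Tate theory, $f$ is the Weil polynomial of a supersingular threefold. If $p\equiv6$, then $d_\rho=2$ for all its roots, and the type $FFVV+FV$ occurs. If $p\equiv3,5$, then $d_\rho=6$, and this type does not occur. Thus the Newton polygon does not determine the answer even for squarefree Weil polynomials. The second and third types in the table are not self-dual, so for $p\equiv3,5$ a Jacobian with Weil polynomial $f$ cannot have $a$-number $2$.

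\begin{rem}
The local-local part of $B[p^\infty]$ can be changed by isogenies with connected kernels, and these preserve $B(k)$. Hence any type and any group of points which occur in an isogeny class occur on the same variety. For squarefree $f_A$, Theorem~\ref{main} and \cite{Ry10} together classify the pairs $(B(k),B[p]_\kk)$.
\end{rem}

The arrows of Definition~\ref{arrows} come from the reduction method of Deligne and Lusztig~\cite{DL}, in the affine form used by He~\cite{He14}. In \cite{He23} he applied it to regular semisimple conjugacy classes over an algebraically closed residue field, where for $GL_n$ the outcome again depends only on the Newton polygon. The new step here is the solution of the terminal case over a finite residue field and with arbitrary multiplicities (Propositions~\ref{shapes} and~\ref{standard}). In Section~6 we prove the analogue of Theorem~\ref{main} for principally polarized varieties without slope $1/2$.

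\section{Preliminaries}
Let $W$ be the ring of Witt vectors of $k$, let $L=W[1/p]$, and let $\sigma$ be the Frobenius automorphism. Put $R=L[F,F^{-1}]$, where $Fc=\sigma(c)F$ for $c\in L$. In this paper an {\it isocrystal} is an $R$-module $D$ of finite dimension over $L$ on which the $L$-linear operator $F^r$ is semisimple. The characteristic polynomial $f_D$ of $F^r$ lies in $\QQ_p[t]$. Its factorization by slopes gives a decomposition $D=\bigoplus_sD_s$. A {\it Dieudonn\'e lattice} is a $W$-lattice $M\subset D$ stable under $F$ and $V=pF^{-1}$. Its type is the $\mathrm{BT}_1$ with Dieudonn\'e module $(M/pM)\otimes\kk$.

If $M(A)$ is the Dieudonn\'e module of $A$, then $D=M(A)[1/p]$ is an isocrystal with $f_D=f_A$. The Dieudonn\'e modules of the varieties $k$-isogenous to $A$ are, up to isomorphism, exactly the Dieudonn\'e lattices in $D$; see \cite{Wa}, \cite{WM}. We also use the theorem of Kraft, Oort and Moonen that a $\mathrm{BT}_1$ over $\kk$ is determined by the set $C$ and the maps $i\mapsto i'$, $i\mapsto i''$; see \cite[\S4]{Mo} and \cite[\S3]{PU}.

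\begin{lemma}\label{generators}
Let $m_\pi$ be the multiplicity of $\pi$ as a root of $f_D$. If $D$ is generated over $R$ by $j$ elements, then $m_\pi\le jr$ for all $\pi$. In general, $D=D^1\oplus D^2\oplus\cdots$, where the $R$-modules $D^j$ are cyclic and $\pi$ has multiplicity $\min(m_\pi,jr)$ in $D^1\oplus\dots\oplus D^j$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem we may assume that $P(F^r)D=0$ for an irreducible $P\in\QQ_p[t]$. The ring $R/P(F^r)R$ is a cyclic algebra over the field $\QQ_p[t]/(P)$, so it is simple. Its modules are therefore direct sums of copies of one simple module. The characteristic polynomial of $F^r$ on the free module of rank one is $P^r$. Both claims follow.
\end{proof}

Let $n=\dim D$. A {\it chain} $M_\bullet$ in $D$ is a decreasing sequence of lattices $M_i$, $i\in\ZZ$, such that $M_i/M_{i+1}$ has length one and $M_{i+n}=pM_i$. A family $(v_i)_{i\in\ZZ}$ with $v_{i+n}=pv_i$ is {\it adapted} to $M_\bullet$ if each $M_i$ is spanned by the $v_j$ with $j\ge i$. By the Iwahori--Bruhat decomposition, for two chains $M_\bullet,M'_\bullet$ there is a unique affine permutation $w=\pos(M_\bullet,M'_\bullet)$ such that some $(v_i)$ is adapted to $M_\bullet$ while $(v_{w(i)})$ is adapted to $M'_\bullet$. The multiplication rules for Iwahori double cosets \cite{IM} say the following.
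\begin{itemize}
\item[(R1)] Let $\ell(uu')=\ell(u)+\ell(u')$. A chain $M'_\bullet$ with $\pos(M_\bullet,M'_\bullet)=u$ and $\pos(M'_\bullet,M''_\bullet)=u'$ exists if and only if $\pos(M_\bullet,M''_\bullet)=uu'$.
\item[(R2)] Let $\tau$ be simple and $\ell(u\tau)<\ell(u)$. A chain $M'_\bullet$ with $\pos(M_\bullet,M'_\bullet)=u$ and $\pos(M'_\bullet,M''_\bullet)=\tau$ exists if and only if $\pos(M_\bullet,M''_\bullet)\in\{u,u\tau\}$.
\end{itemize}
In the same way, two complete decreasing flags in $k^m$ have a relative position in $S_m$, and (R1) holds for flags. Semilinear bijections preserve relative positions. Put
$$X_w(D)=\{M_\bullet:\pos(M_\bullet,FM_\bullet)=w\}.$$

\begin{lemma}\label{dictionary}
The isocrystal $D$ contains a Dieudonn\'e lattice of type $G$ if and only if $X_w(D)\ne\emptyset$ for some $w\in\WW(G)$.
\end{lemma}
\begin{proof}
Let $M_\bullet\in X_w(D)$, and suppose that $M=M_0$ is a Dieudonn\'e lattice. For $0\le i\le n$ put $U_i=M_i/pM$. Then
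$$F(U_i)=(FM_i+pM)/pM,\qquad V^{-1}(U_i)=p^{-1}(FM_i\cap pM)/pM.$$
In a family $(v_j)$ which exhibits the relative position, $FM_i$ is spanned by the $v_j$ with $j\in w([i,\infty))$, and $pM$ by those with $j\ge n$. So condition (\ref{WG}) at $i$ means exactly that $F(U_i)=U_{i'}$ and $V^{-1}(U_i)=U_{i''}$.

If $M$ has type $G$, then the canonical filtration is defined over $k$. Refine it to a complete flag in $M/pM$. This flag gives a chain in $X_w(D)$ with $w\in\WW(G)$.

Conversely, let $M_\bullet\in X_w(D)$ with $w\in\WW(G)$. Condition (\ref{WG}) at $0$ gives $FM_0=M_{0'}$, so $M_0$ is a Dieudonn\'e lattice. The set $C$ is generated from $0$ and $n$ by the maps $i\mapsto i'$ and $i\mapsto i''$. Hence the $U_i$, $i\in C$, form the canonical filtration of $M_0/pM_0$, and the type is $G$.
\end{proof}

The next two lemmas go back to \cite{DL}. We give the proofs because we need them over $k$.

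\begin{lemma}\label{reduction}
Let $\ell(\tau w)<\ell(w)$. If $\ell(\tau w\tau)=\ell(w)$, then $X_w(D)\ne\emptyset$ if and only if $X_{\tau w\tau}(D)\ne\emptyset$. Otherwise $X_w(D)\ne\emptyset$ if and only if $X_{\tau w\tau}(D)\cup X_{\tau w}(D)\ne\emptyset$.
\end{lemma}
\begin{proof}
By (R1), $X_w(D)$ is nonempty if and only if there are chains with $\pos(M_\bullet,M'_\bullet)=\tau$ and $\pos(M'_\bullet,FM_\bullet)=\tau w$. In terms of $M''_\bullet=FM_\bullet$ these conditions read $\pos(M'_\bullet,M''_\bullet)=\tau w$ and $\pos(M''_\bullet,FM'_\bullet)=\tau$. Now apply (R1) in the first case and (R2) in the second.
\end{proof}

\begin{lemma}\label{coxeter}
Let $u\in S_m$ be an $m$-cycle of length $m-1$, and let $\phi$ be a semilinear bijection of $k^m$. A flag $\Phi$ with $\pos(\Phi,\phi\Phi)=u$ exists if and only if $\phi$ has a cyclic vector.
\end{lemma}
\begin{proof}
The permutation $u$ is a Coxeter element. Any two Coxeter elements are related by cyclic rotations $u_1u_2\mapsto u_2u_1$ of reduced words \cite[3.1.4]{GP}. If $\Phi$ works for $u_1u_2$, then the intermediate flag given by (R1) works for $u_2u_1$. So we may assume that $u(j)=j-1$ for $j>1$.

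If $\Phi=(\Phi_1\supset\dots\supset\Phi_m)$ works for this $u$, then $\Phi_j+\phi\Phi_j=\Phi_{j-1}$ for $j>1$, so the line $\Phi_m$ generates $k^m$. Conversely, if $v$ is a cyclic vector, take the flag defined by the basis $v_j=\phi^{m-j}v$.
\end{proof}

Finally, we recall the Gale--Ryser theorem with capacities, a case of the max-flow min-cut theorem \cite{Ga}. Let $x_i$, $m_j$ be nonnegative integers with $\sum x_i=\sum m_j$, and let $\kappa$ be a positive integer. A matrix with integer entries in $[0,\kappa]$, row sums $x_i$ and column sums $m_j$ exists if and only if
\begin{equation}\label{GR}
\sum_{i\in J}x_i\le\sum_j\min(m_j,\kappa|J|)\quad\text{for every set $J$ of rows.}
\end{equation}

\section{Shapes and homogeneous norms}
In this section $E$ is an isocrystal with a single slope $s=b/h$, written in lowest terms. We put $e=\gcd(h,r)$ and $r'=r/e$.

A {\it norm} on $E$ is a function $\alpha:E\to\RR\cup\{\infty\}$, finite away from $0$, such that $\alpha(cx)=\ord(c)+\alpha(x)$ and $\alpha(x+y)\ge\min(\alpha(x),\alpha(y))$. Its balls $\{\alpha\ge\theta\}$ are lattices. Put $\gr_\theta E=\{\alpha\ge\theta\}/\{\alpha>\theta\}$ and $\gr E=\bigoplus_\theta\gr_\theta E$. Then $\sum_{0\le\theta<1}\dim_k\gr_\theta E=\dim E$. The norm is {\it homogeneous} if $\alpha(Fx)=\alpha(x)+s$ for all $x$.

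Give $R$ the valuation $\ord_s(\sum c_jF^j)=\min_j(\ord(c_j)+js)$. For a homogeneous norm, $\gr E$ is a module over the associated graded ring $\gr R$. This ring has degrees in $\frac1h\ZZ$, and it has an invertible element $p^iF^j$ in each of these degrees. Its part of degree zero is
$$S=k[\phi,\phi^{-1}],\qquad\phi=p^{-b}F^h,\qquad\phi c=\sigma^h(c)\phi.$$
The element $z=\phi^{r'}=p^{-br/e}(F^r)^{h/e}$ is central both in $R$ and in $\gr R$. Its eigenvalues on $E$ are units, with residues $z(\pi)$ for the roots $\pi$ of $f_E$.

The ring $S$ is a cyclic Azumaya algebra of degree $r'$ over its center $Z=\FF_{p^e}[z,z^{-1}]$. Finite rings have trivial Brauer groups, so $S/IS\cong\Mat_{r'}(Z/I)$ for every nonzero ideal $I\subset Z$. Thus every finite $S$-module is of the form $N=(N')^{r'}$ for a finite $Z$-module $N'$. Submodules of $N$ and $N'$ correspond, $\dim_kN=\dim_{\FF_{p^e}}N'$, and $N$ is generated by $j$ elements if and only if $N'$ is generated by $jr'$ elements.

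For a residual class $\rho$ of slope $s$, let $N_\rho$ be the direct summand of $N$ on which the eigenvalues of $z$ are the $z(\pi)$, $\pi\in\rho$. By the above, every simple factor of $N_\rho$ has dimension $d_\rho/h$ over $k$.

\begin{lemma}\label{norms}
$(1)$ Let finitely many vectors $v_i$ generate $E$ over $R$, and let $y_i\in\RR$. There is a homogeneous norm $\alpha$ such that $\alpha(v_i)\ge y_i$ and the classes of the $v_i$ in $\gr_{y_i}E$ generate $\gr E$ over $\gr R$.

$(2)$ For any homogeneous norm, the number of roots of $f_E$ in $\rho$ equals $h\sum_{0\le\theta<1/h}\dim_k(\gr_\theta E)_\rho$. In particular, it is divisible by $d_\rho$.
\end{lemma}
\begin{proof}
Since its eigenvalues are units, $z$ preserves some norm $\alpha_0$. Then $\beta(x)=\min_{0\le j<r'h}(\alpha_0(F^jx)-js)$ is a homogeneous norm. After adding a constant we have $\beta(v_i)\ge y_i$. Put
$$\alpha(x)=\sup\Big\{\min_i(\ord_s(g_i)+y_i):\ x=\sum g_iv_i,\ g_i\in R\Big\}.$$
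We have $\alpha\le\beta$, so $\alpha$ is a homogeneous norm. The supremum is taken over a discrete set, so it is attained for $x\ne0$. This proves (1).

The spaces $\gr_\theta E$ with $0\le\theta<1$ are the factors of a $z$-stable filtration of the reduction modulo $p$ of the lattice $\{\alpha\ge0\}$. So the characteristic polynomial of $z$ on their sum is the reduction of its characteristic polynomial on $E$. The function $\theta\mapsto\dim(\gr_\theta E)_\rho$ has period $1/h$, and (2) follows.
\end{proof}

\begin{lemma}\label{filtration}
Let $N$ be an $S$-module of finite length $x_1+\dots+x_l$, where $x_i\ge0$ are integers. Suppose that for every $J\subset\{1,\dots,l\}$ some submodule generated by $|J|$ elements has length at least $\sum_{i\in J}x_i$. Then there is a filtration $N=N^1\supset\dots\supset N^{l+1}=0$ such that $N^i/N^{i+1}$ is cyclic of length $x_i$.
\end{lemma}
\begin{proof}
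Write $N'$ as a direct sum of primary cyclic $Z$-modules. For each maximal ideal of $Z$, list the corresponding summands by decreasing length and deal them in turn into $r'$ piles. We get $N'=\bigoplus_\gamma N'_\gamma$, where the pile $N'_\gamma$ is a primary module. Let the partition $\lambda^\gamma$ be its type. A submodule of $N'$ with $jr'$ generators has length at most
$$\sum_\gamma(\lambda^\gamma_1+\dots+\lambda^\gamma_j)=\sum_\chi\min(|\chi|,j),$$
where $\chi$ runs over the columns of all the Young diagrams $\lambda^\gamma$.

By (\ref{GR}) there is a matrix of zeros and ones with row sums $x_i$ and column sums $|\chi|$. Let $x_i^\gamma$ be the sum of the $i$-th row over the columns of $\lambda^\gamma$. Any $j$ of the numbers $x^\gamma_1,\dots,x^\gamma_l$ add up to at most $\lambda^\gamma_1+\dots+\lambda^\gamma_j$, and their total is $|\lambda^\gamma|$. So the corresponding Kostka number is positive. In other words, $\lambda^\gamma$ can be emptied by removing horizontal strips of sizes $x^\gamma_1,\dots,x^\gamma_l$ in this order.

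If $\lambda/\mu$ is a horizontal strip, then a module of type $\lambda$ has a submodule of type $\mu$ with cyclic quotient \cite[II.(4.13)]{Ma}. Hence $N'_\gamma$ has a filtration with cyclic factors of lengths $x^\gamma_i$. Take the direct sum of these filtrations. Each factor has at most $r'$ cyclic summands at each maximal ideal, so it is generated by $r'$ elements. The corresponding factor of $N$ is therefore cyclic.
\end{proof}

\begin{prop}\label{shapes}
Let $n_1,\dots,n_l$ be positive multiples of $h$, and let $0\le\theta_1<\dots<\theta_l<1/h$. The following are equivalent.
\begin{enumerate}
\item The multiset $\{(n_i,sn_i)\}$ is a shape of $f_E$.
\item There is a homogeneous norm on $E$ such that each $\gr_{\theta_i}E$ is a cyclic $S$-module of dimension $n_i/h$, and $\gr_\theta E=0$ for all other $\theta\in[0,1/h)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $m_\pi$ be the multiplicities of the roots of $f_E$.

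Assume (2), and put $y_{i\rho}=h\dim(\gr_{\theta_i}E)_\rho$. This number is divisible by $d_\rho$. We have $\sum_\rho y_{i\rho}=n_i$, and $\sum_iy_{i\rho}=\sum_{\pi\in\rho}m_\pi$ by Lemma~\ref{norms}. Given a set $J$ of indices, lift a generator of $\gr_{\theta_i}E$ to $E$ for each $i\in J$. Let $E'$ be the $R$-submodule generated by the lifts, with the induced norm. Then $\gr_{\theta_i}E'=\gr_{\theta_i}E$ for $i\in J$. Lemmas~\ref{generators} and~\ref{norms} applied to $E'$ give
$$\sum_{i\in J}y_{i\rho}\le\sum_{\pi\in\rho}\min(m_\pi,r|J|).$$
By (\ref{GR}) there are integers $0\le m_{i\pi}\le r$ with $\sum_im_{i\pi}=m_\pi$ and $\sum_{\pi\in\rho}m_{i\pi}=y_{i\rho}$. The polynomials $f_i=\prod_\pi(t-\pi)^{m_{i\pi}}$ prove (1).

Assume (1). Let $f_E=\prod f_i$ be the given factorization, and let $x_{i\rho}d_\rho$ be the number of roots of $f_i$ in $\rho$. Decompose $E=\bigoplus E^j$ as in Lemma~\ref{generators}. Apply Lemma~\ref{norms}(1) to each $E^j$ with one generator and $y=0$, and let $\alpha$ be the direct sum of the resulting norms. It takes values in $\frac1h\ZZ$, and $N=\gr_0E$ is the direct sum of the cyclic $S$-modules $\gr_0E^j$. The submodule $\gr_0(E^1\oplus\dots\oplus E^j)_\rho$ of $N_\rho$ has $j$ generators, and its length is
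$$\frac1{d_\rho}\sum_{\pi\in\rho}\min(m_\pi,jr).$$
This is at least the sum of any $j$ of the numbers $x_{1\rho},\dots,x_{l\rho}$, because each $f_i$ is regular. So Lemma~\ref{filtration} applies to every $N_\rho$. Summing over $\rho$, we obtain a filtration $N=N^1\supset\dots\supset N^{l+1}=0$ whose factors are cyclic of dimensions $n_i/h$.

Extend it to the filtration of $\gr E$ by the graded submodules $\tilde N^i=\gr R\cdot N^i$. For $x\ne0$ put $\alpha'(x)=\alpha(x)+\theta_i$, where $i$ is the largest index such that the class of $x$ in $\gr_{\alpha(x)}E$ lies in $\tilde N^i$. Since $0\le\theta_1<\dots<\theta_l<1/h$, this is a homogeneous norm. Its graded piece of degree $\theta_i$ is $N^i/N^{i+1}$, and it has no other pieces with degrees in $[0,1/h)$.
\end{proof}

\section{The types in an isogeny class}
By Lemma~\ref{dictionary}, our problem is a special case of the following one: which Iwahori double cosets in $GL_n(L)$ meet a given $\sigma$-conjugacy class?

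\begin{thm}\label{iwahori}
Let $D$ be an isocrystal of dimension $n\ge2$, and let $w$ be an affine permutation of period $n$. Then $X_w(D)\ne\emptyset$ if and only if $\Sigma(w)$ contains a shape of $f_D$.
\end{thm}

If $i$ lies in the cycle $c$ of $w$, put $\nu_i=\nu_c=b_c/n_c$. A {\it point} is a sequence $(x_i)_{i\in\ZZ}$ of real numbers with $x_{i+n}=x_i+1$. An {\it axis point} of $w$ is a nondecreasing point $y$ such that $y_{w(i)}=y_i+\nu_i$, and such that $y_i=y_j$ implies $\nu_i=\nu_j$. The fibres of $i\mapsto y_i$ are then called {\it blocks}. They are permuted by $w$. We write $y_B$ and $\nu_B$ for the values of $y$ and $\nu$ on a block $B$. If we number $B$ and $wB$ in increasing order, the map $w:B\to wB$ becomes a permutation $u_B\in S_{|B|}$.

We call $w$ {\it standard} if it has an axis point with the following properties:
\begin{itemize}
\item[(S1)] every block lies in a single cycle;
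\item[(S2)] for every cycle $c$, the sum of $\ell(u_B)$ over the blocks of $c$ modulo $n$ equals $m_c-1$, where $m_c=\gcd(n_c,b_c)$.
\end{itemize}
Let $h_c=n_c/m_c$ be the denominator of $\nu_c$. On the cycle $c$ the point $y$ takes each value in a coset $\theta_c+\frac1{h_c}\ZZ$ exactly $m_c$ times. We choose $0\le\theta_c<1/h_c$. Condition (S1) means that these cosets are disjoint.

The next lemma is a form of the theorem of He and Nie~\cite{HN} on elements of minimal length. The idea of using a flow is also theirs.

\begin{lemma}\label{flow}
From every affine permutation $w$ some chain of arrows of the form $w'\to\tau w'\tau$ leads to a standard permutation.
\end{lemma}
\begin{proof}
The points form an affine space of dimension $n$. Call the hyperplanes $x_i=x_j$, $i\not\equiv j\pmod n$, {\it walls}. Consider the flow
$$\frac{dx_i}{dt}=x_{w^{-1}(i)}-x_i,$$
starting from a generic increasing point. For almost all starting points the trajectory never lies on two walls at once, and lies on no wall at integer times. It is analytic, so it meets the walls finitely many times in any bounded interval.

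As the point moves, we reorder its coordinates so that it stays increasing. Replacing $x$ by $x\circ\tau$ replaces $w$ by $\tau w\tau$ in the equation of the flow. We check that each such step is an arrow. In the current numbering, the trajectory reaches a wall $x_{i-1}=x_i$. On this wall the derivative of $x_{i-1}-x_i$ equals $x_{w^{-1}(i-1)}-x_{w^{-1}(i)}$. If this were zero, the wall $x_{w^{-1}(i-1)}=x_{w^{-1}(i)}$ would coincide with the first one. That wall would then be invariant under the flow, and could not be reached. So the derivative is positive, the wall is crossed, and $w^{-1}(i-1)>w^{-1}(i)$. The last inequality means that $\ell(\tau_iw)<\ell(w)$.

It remains to show that the current permutation is standard at a large integer time $t$. We return to the original numbering. For a cycle $c$ fix $i$ in $c$, and put $\xi_j=x_{w^j(i)}-j\nu_c$ for $j\in\ZZ/n_c\ZZ$. Then $d\xi_j/dt=\xi_{j-1}-\xi_j-\nu_c$, and therefore
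$$\xi_j=\eta_c-\nu_ct+\varepsilon_j,\qquad
\varepsilon_j=\sum_{\omega^{n_c}=1,\ \omega\ne1}\beta_\omega\,\omega^j\exp((\omega^{-1}-1)t).$$
For a generic starting point all $\beta_\omega$ are nonzero, and $\eta_c-\eta_{c'}$ is irrational for $c\ne c'$.

Let $y$ be the point obtained from $x$ by dropping the terms $\varepsilon_j$. It satisfies $y_{w(i)}=y_i+\nu_i$. For integer $t$ its set of values on $c$ is $\eta_c+\frac1{h_c}\ZZ$. These sets are disjoint and do not depend on $t$, whereas $\varepsilon_j\to0$. Hence for large integer $t$ the reordering which makes $x$ increasing makes $y$ an axis point satisfying (S1).

To prove (S2), let $h=h_c$ and $m=m_c>1$. Ordered pairs of distinct indices in one block of $c$, taken modulo $n$, correspond to pairs $(j,j+lh)$ with $j\in\ZZ/n_c\ZZ$ and $0<l<m$. The order of the two indices is given by the sign of $\delta_j=\varepsilon_{j+lh}-\varepsilon_j\ne0$. It is reversed by $w$ exactly when $\delta_j$ and $\delta_{j+1}$ have opposite signs.

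Fix $l$. If $n_c=2$, then $\delta_1=-\delta_0$. If $n_c\ge3$, the two roots $\omega$ nearest to $1$ dominate the sum, and $\omega^{lh}\ne1$ for them. So, up to a positive factor, $\delta_j=\cos(\psi+2\pi j/n_c)+o(1)$, where $\psi$ depends on $t$. If one of these cosines is close to zero, its neighbours are bounded away from zero and have opposite signs. Thus in all cases the cyclic sequence $(\delta_j)$ has exactly two sign changes for large $t$. Summing over $l$, we find $2(m-1)$ reversed ordered pairs, that is, $m-1$ inversions.
\end{proof}

\begin{lemma}\label{axis}
Let $y$ be an axis point of $w$. Then $X_w(D)\ne\emptyset$ if and only if there are homogeneous norms on the summands $D_s$ with the following properties.
\begin{enumerate}
\item For each block $B$ the space $N_B=\gr_{y_B}D_{\nu_B}$ has dimension $|B|$, and all other graded pieces are zero.
\item The spaces $N_B$ carry complete flags $\Phi_B$ such that $\Phi_{B+n}=p\Phi_B$ and $\pos(\Phi_{wB},F\Phi_B)=u_B$.
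\end{enumerate}
In this case the slopes of $D$ are $\nu_0,\dots,\nu_{n-1}$, and some chain in $X_w(D)$ has an adapted family with $v_i\in D_{\nu_i}$ such that $(v_{w(i)})$ is adapted to its image under $F$.
\end{lemma}
\begin{proof}
Let $M_\bullet\in X_w(D)$, and let the family $(v'_i)$ exhibit the relative position of $M_\bullet$ and $FM_\bullet$. The family $v_i=F^{-1}v'_{w(i)}$ is also adapted to $M_\bullet$. Hence
\begin{equation}\label{tri}
Fv_i=\sum_{w(i)\le j<w(i)+n}\gamma_{ij}v_j,\qquad\gamma_{ij}\in W,\quad\gamma_{i,w(i)}\in W^\times.
\end{equation}
Fix a slope $s$ of $D$. Apply Lemma~\ref{norms}(1) to the projections of $v_0,\dots,v_{n-1}$ to $D_s$ and the numbers $y_0,\dots,y_{n-1}$. For $i\in\ZZ$ let $\bar v_i\in\gr_{y_i}D_s$ be the class of the projection of $v_i$. After projection, the left side of (\ref{tri}) has norm at least $y_i+s$, and the right side has norm at least $y_i+\nu_i$. Let $B$ be the block of $i$, and put
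$$T_i=\sum_{j\in wB,\ j\ge w(i)}\bar\gamma_{ij}\bar v_j.$$
Comparing the terms of lowest degree, we get $F\bar v_i=0$ if $\nu_i>s$, we get $T_i=0$ if $\nu_i<s$, and we get $F\bar v_i=T_i$ if $\nu_i=s$.

The $T_i$, $i\in B$, are obtained from the $\bar v_j$, $j\in wB$, by an invertible triangular substitution. It follows that $\bar v_i=0$ whenever $\nu_i\ne s$, and that the $k$-span of the remaining $\bar v_i$ is stable under $p^{\pm1}$ and $F^{\pm1}$. So this span is $\gr D_s$, and
$$\dim D_s\le\#\{0\le i<n:\nu_i=s\}.$$
Since $\sum_s\dim D_s=n$, equality holds for all $s$. Therefore the $\bar v_i$, $i\in B$, form a basis of $N_B$. This gives (1). The flags defined by these bases satisfy (2), because $F\bar v_i=T_i$.

Conversely, assume (1) and (2). In each $N_{wB}$ choose a basis $(\bar v_j)_{j\in wB}$ which exhibits the relative position of $\Phi_{wB}$ and $F\Phi_B$, in such a way that $\bar v_{j+n}=p\bar v_j$. Lift these vectors to $v_j\in D_{\nu_j}$ with $v_{j+n}=pv_j$. The ball $\{\alpha\ge\theta\}$ in $D_s$ is spanned by the $v_j$ with $\nu_j=s$ and $y_j\ge\theta$. Let $M_\bullet$ be the chain to which $(v_j)$ is adapted. Then $M_i=\bigoplus_s(M_i\cap D_s)$, and $M_i\cap D_s$ is either a ball or the preimage in a ball of a member of some $\Phi_B$. By homogeneity and the choice of bases, $F(M_i\cap D_s)$ is spanned by the $v_{w(j)}$ with $j\ge i$ and $\nu_j=s$. Thus $(v_{w(j)})$ is adapted to $FM_\bullet$.
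\end{proof}

\begin{prop}\label{standard}
Let $w$ be standard. Then $X_w(D)\ne\emptyset$ if and only if $\Lambda(w)$ is a shape of $f_D$.
\end{prop}
\begin{proof}
Suppose we are given norms satisfying condition (1) of Lemma~\ref{axis}. By (S1), condition (2) can be examined for each cycle $c$ separately. Let $\nu_c=b/h$ in lowest terms, let $m=m_c$, and let $B$ be the block with $y_B=\theta_c$. Modulo $n$ the blocks of $c$ are $B,wB,\dots,w^{h-1}B$, and $w^hB=B+bn$. Since $c$ is a single cycle, the product
$$u=u_{w^{h-1}B}\cdots u_{wB}\,u_B$$
is an $m$-cycle. Hence $\ell(u)\ge m-1$. By (S2) we have $\ell(u)=m-1$, and the lengths add in this product.

Use powers of $F$ to transport the flags of $B,wB,\dots,w^hB$ to $N_{w^hB}$. Rule (R1) shows that the flags required in (2) exist on $c$ if and only if $N_B$ has a flag $\Phi$ with $\pos(\Phi,p^{-b}F^h\Phi)=u$. By Lemma~\ref{coxeter} this means that $N_B$ is a cyclic $S$-module.

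So $X_w(D)$ is nonempty if and only if, for each $s$, the isocrystal $D_s$ satisfies condition (2) of Proposition~\ref{shapes} for the numbers $n_c$ and $\theta_c$ of the cycles of slope $s$. These $\theta_c$ are distinct by (S1). The claim now follows from that proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iwahori}]
By Lemma~\ref{reduction} and induction on the length, $X_w(D)$ is nonempty if and only if $X_{w'}(D)$ is nonempty for some terminal $w'$ reached from $w$. By Lemma~\ref{flow}, a chain of arrows leads from $w'$ to a standard conjugate $w''$. These arrows preserve the length, since $w'$ is terminal. So $X_{w'}(D)$ is nonempty if and only if $X_{w''}(D)$ is. By Proposition~\ref{standard} this happens exactly when $\Lambda(w')=\Lambda(w'')$ is a shape of $f_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{dictionary} and Theorem~\ref{iwahori} to $D=M(A)[1/p]$. A Dieudonn\'e lattice in $D$ is the direct sum of its parts of slope $0$, of slope $1$, and of slopes in $(0,1)$, and these parts can be chosen independently. Applying the same results to the last summand of $D$ gives the variant for $f_0$.
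\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
A variety in the $\kk$-isogeny class is isogenous to $A$ over a finite extension of $k$. Let $G_0$ be the local-local part of its type. By Theorem~\ref{main} over that extension, $\Sigma(G_0)$ contains a multiset $\Lambda=\{(n_i,b_i)\}$ such that the numbers $b_i/n_i$, each repeated $n_i$ times, are the slopes of $f_0$. By hypothesis $d_\rho=h$ for every residual class of a root of $f_0$. By Lemma~\ref{norms}(2), the roots of slope $b/h$ can be split into groups of $h$, each lying in one class. Any union of such groups gives a regular polynomial, since multiplicities are at most $r$. So $\Lambda$ is a shape of $f_0$.
\end{proof}

\section{The $a$-numbers}
\begin{proof}[Proof of Theorem~\ref{anumber}]
If $M$ is the Dieudonn\'e module of $B$, then $a(B)$ equals $a(M)=\dim M/(FM+VM)$. The parts of slopes $0$ and $1$ do not contribute. So it suffices to find the values of $a(M)$ on the Dieudonn\'e lattices of an arbitrary isocrystal $D$ with slopes in $(0,1)$. On such lattices $F$ and $V$ are topologically nilpotent.

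By Nakayama's lemma $M$ is generated over $W[F,V]$ by $a(M)$ elements. Lemma~\ref{generators} gives $a(M)\ge\lceil m/r\rceil$. By the same lemma, $D$ has $\lceil m/r\rceil$ generators over $R$. The $W[F,V]$-module which they generate is a lattice attaining the lower bound.

The lattice $M$ has a filtration whose factors are Dieudonn\'e lattices $M^s\subset D_s$. The lengths of $M^s/FM^s$ and $M^s/VM^s$ are $s\dim D_s$ and $(1-s)\dim D_s$. Hence
$$a(M)\le\sum_sa(M^s)\le\sum_s\min(s,1-s)\dim D_s.$$
Take for $M$ the direct sum of the balls $M^s=\{\alpha\ge0\}$ of homogeneous norms. Then one of $FM^s$ and $VM^s$ contains the other, so the upper bound is attained.

It remains to obtain the intermediate values. If $M'\subset M$ are Dieudonn\'e lattices, then $F$ and $V$ are nilpotent on $M/M'$, so its simple factors have length one. Any two Dieudonn\'e lattices are therefore joined, through their intersection, by inclusions of Dieudonn\'e lattices of colength one. For such an inclusion $M'\subset M$ we have $a(M)\le a(M')+1$. The subspaces $FM/pM$ and $VM/pM$ have complementary dimensions, so $a(M)=\dim(FM\cap VM)/pM$. This is the $a$-number of the dual Dieudonn\'e module. Passing to duals, we get $a(M')\le a(M)+1$. Thus the $a$-number changes by at most one at each step.
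\end{proof}

\begin{proof}[Proof of Corollary~\ref{constant}]
We may assume $f_0\ne1$. Suppose that the type is constant. Then the two bounds in Theorem~\ref{anumber} agree. Decompose the isocrystal according to the irreducible factors of $f_0$ over $\QQ_p$. The upper bound is the sum of the upper bounds of the summands, and the lower bound is the maximum of their lower bounds. All these bounds are positive, so $f_0=P^m$ with $P$ irreducible. Since the roots are permuted by $\pi\mapsto q/\pi$, the slope is $1/2$, and
$$\tfrac12m\deg P=\lceil m/r\rceil.$$
If $r=1$, then $\deg P=2$, which is case (2). If $r\ge2$ and $\deg P\ge2$, then $m=1$ and $\deg P=2$, which is case (1). If $\deg P=1$, then $r$ and $m$ are even. Either $r=2$, which is case (3), or $m=2$, which is case (1).

Conversely, in each of the three cases all slopes of $f_0$ equal $1/2$, and both bounds equal $\frac12\deg f_0$. So the local-local part $M$ of any Dieudonn\'e lattice satisfies $FM=VM$. Its canonical filtration is $0\subset FM/pM\subset M/pM$, and the type is determined.
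\end{proof}

\section{Principal polarizations}
Theorem~\ref{main} gives a necessary condition for the type of any principally polarized variety, in particular of a Jacobian. If $1/2$ is not a slope, a symmetric version of this condition is both necessary and sufficient.

Let $n=2g$. The affine permutations which commute with $i\mapsto-1-i$ form a Coxeter group of type $\tilde C_g$, with generators $\tau_0$, $\tau_g$ and $\tau_i\tau_{-i}$ for $0<i<g$. Call $w$ {\it symmetric} if $w(i)+w(-1-i)=n-1$ for all $i$. The symmetric permutations form a coset of this Coxeter group. The coset contains the shift $i\mapsto i+g$, which permutes the generators; we give the shift length zero. Define $\Sigma^{\rm sym}(w)$ as in Definition~\ref{arrows}, using these generators and this length function. Let $\Sigma^{\rm sym}(G)$ be the union of the sets $\Sigma^{\rm sym}(w)$ over the symmetric $w\in\WW(G)$.

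\begin{thm}\label{polarized}
Let $A$ be a principally polarized abelian variety over $k$, and suppose that no root of $f_A$ has slope $1/2$. Then $G$ is the type of a principally polarized variety in the $k$-isogeny class of $A$ if and only if $\Sigma^{\rm sym}(G)$ contains a shape of $f_A$.
\end{thm}
\begin{proof}
A principal polarization on a variety in the class gives a symplectic form on $D$ with $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$. The Dieudonn\'e module of that variety is self-dual. Conversely, every self-dual Dieudonn\'e lattice comes from a principally polarized variety: the polarization is transported along a $p$-power quasi-isogeny, and it is an isomorphism at every prime.

Call a chain {\it self-dual} if $M_i^\vee=M_{-i}$. Such chains are the chambers of the building of the symplectic group. Their relative positions lie in $\tilde C_g$ and obey (R1) and (R2) for this group. If $M_\bullet$ is self-dual, then
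\begin{equation}\label{dual}
(FM_i)^\vee=p^{-1}FM_{-i}.
\end{equation}
So the chain $(FM_{i-g})$ is self-dual, and $\pos(M_\bullet,FM_\bullet)$ is symmetric. Let $X_w^{\rm sym}$ be the set of self-dual chains in $X_w(D)$. The canonical filtration of a self-dual lattice is self-dual, because $F(U^\perp)=(V^{-1}U)^\perp$, and it refines to a self-dual complete flag over $k$. Hence Lemmas~\ref{dictionary} and~\ref{reduction} hold, with the same proofs, for self-dual lattices, symmetric $w$ and the sets $X^{\rm sym}_w$.

For symmetric $w$, the flow of Lemma~\ref{flow} preserves the subspace of points for which $x_i+x_{-1-i}$ does not depend on $i$. Start from a generic increasing point of this subspace. The walls cut out on it the hyperplane arrangement of $\tilde C_g$, and the same computation shows that each crossing is an arrow for $\tilde C_g$. The involution $i\mapsto-1-i$ takes a cycle of slope $\nu$ to a cycle of slope $1-\nu$. If it exchanges two cycles, then the coordinates on one of them are free parameters, as is $x_0+x_{-1}$. So $\eta_c-\eta_{c'}$ is irrational for $c\ne c'$, unless both cycles are fixed by the involution, in which case both have slope $1/2$. Thus the flow always leads to a permutation with an axis point. If no cycle has slope $1/2$, then also all $\beta_\omega$ are nonzero, and this permutation is standard.

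As in the proof of Theorem~\ref{iwahori}, it remains to show for such a permutation $w$ that $X^{\rm sym}_w\ne\emptyset$ if and only if $\Lambda(w)$ is a shape of $f_A$. If $X_w^{\rm sym}\ne\emptyset$, then by Lemma~\ref{axis} no cycle has slope $1/2$. So $w$ is standard, and Proposition~\ref{standard} applies.

Conversely, let $\Lambda(w)$ be a shape. Again no cycle has slope $1/2$, so $w$ is standard and $X_w(D)\ne\emptyset$. Take a family $v_i\in D_{\nu_i}$ as in Lemma~\ref{axis}. The summands $D_{<1/2}$ and $D_{>1/2}$ are Lagrangian and dual to each other. Keep the $v_i$ with $\nu_i<1/2$, and replace the others by the dual basis of $D_{>1/2}$, normalized by $\langle v_i,v_{n-1-i}\rangle=1$ for $\nu_i<1/2$. The new family is adapted to a self-dual chain $M_\bullet$. Let $M'_i$ be the span of the $v_{w(j)}$, $j\ge i$. Since $w$ is symmetric, $(M'_i)^\vee=p^{-1}M'_{-i}$. The chains $M'_\bullet$ and $FM_\bullet$ split along $D_{<1/2}\oplus D_{>1/2}$ and agree on the first summand. By (\ref{dual}) they agree on the second. Thus $M_\bullet\in X_w^{\rm sym}$.
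\end{proof}

Two questions are not answered here. The first is the polarized problem in the presence of slope $1/2$, where the self-dual cycles lead to Bruhat cells in finite symplectic and unitary groups. The second is the classification of the group schemes $B[p]$ over $k$ itself. The results of \cite{Ry14} for $\ell\ne p$ suggest that this needs finer invariants of $f_A$ than its shapes.

\begin{thebibliography}{BKM24}

\bibitem[BKM24]{BKM} Bergstr\"om J., Karemaker V., Marseglia S., Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms, arXiv:2409.08865.

\bibitem[DL76]{DL} Deligne P., Lusztig G., Representations of reductive groups over finite fields, Ann. of Math., 1976, 103, 103--161.

\bibitem[Ga57]{Ga} Gale D., A theorem on flows in networks, Pacific J. Math., 1957, 7, 1073--1082.

\bibitem[GP00]{GP} Geck M., Pfeiffer G., Characters of finite Coxeter groups and Iwahori--Hecke algebras, Oxford University Press, 2000.

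\bibitem[He14]{He14} He X., Geometric and homological properties of affine Deligne--Lusztig varieties, Ann. of Math., 2014, 179, 367--404.

\bibitem[He23]{He23} He X., On affine Lusztig varieties, arXiv:2302.03203.

\bibitem[HN14]{HN} He X., Nie S., Minimal length elements of extended affine Weyl groups, Compos. Math., 2014, 150, 1903--1927.

\bibitem[IM65]{IM} Iwahori N., Matsumoto H., On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups, Publ. Math. IH\'ES, 1965, 25, 5--48.

\bibitem[Ko18]{Ko} Kotelnikova Yu., Groups of points on abelian threefolds over finite fields, arXiv:1811.09407.

\bibitem[Ma95]{Ma} Macdonald I.~G., Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem[Mo01]{Mo} Moonen B., Group schemes with additional structures and Weyl group cosets, Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 255--298.

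\bibitem[PU20]{PU} Pries R., Ulmer D., On $BT_1$ group schemes and Fermat curves, arXiv:2010.15160.

\bibitem[Ry10]{Ry10} Rybakov S., The groups of points on abelian varieties over finite fields, Cent. Eur. J. Math., 2010, 8, 282--288; arXiv:0903.0106.

\bibitem[Ry12]{Ry12} Rybakov S., The groups of points on abelian surfaces over finite fields, arXiv:1007.0115.

\bibitem[Ry14]{Ry14} Rybakov S., Finite group subschemes of abelian varieties over finite fields, Finite Fields Appl., 2014, 29, 132--150; arXiv:1006.5959.

\bibitem[Vi14]{Vi} Viehmann E., Truncations of level 1 of elements in the loop group of a reductive group, Ann. of Math., 2014, 179, 1009--1040.

\bibitem[Wa69]{Wa} Waterhouse W., Abelian varieties over finite fields, Ann. Sci. \'Ec. Norm. Sup. (4), 1969, 2, 521--560.

\bibitem[WM71]{WM} Waterhouse W., Milne J., Abelian varieties over finite fields, Proc. Sympos. Pure Math. XX, Amer. Math. Soc., 1971, 53--64.

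\bibitem[Zi15]{Zi} Ziegler P., $p$-kernels occurring in an isogeny class of $p$-divisible groups, arXiv:1508.03258.

\end{thebibliography}
\end{document}
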